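# A short proof of the strong law for Betti numbers in the thermodynamic regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goel, Trinh and Tsunoda proved a strong law of large numbers for the Betti numbers of random Čech complexes, on compact $C^1$ manifolds and in Euclidean space with a variable metric. We give one short, self-contained proof for both settings. A randomly shifted grid in the ambient space reduces the mean Betti number to a statistic of the cell containing one sample point. The limit of this statistic depends only on the tangent data at that point, so it can be read off from the flat case.

## 1. Introduction

Fix a field, integers $k\ge0$ and $1\le m\le d$, and $r>0$. Write $\beta$ for the $k$th Betti number over that field.

Let $A\subset\mathbb R^d$ be a Borel set with a continuous metric $\rho$. The Čech complex $\mathcal C(\mathcal X,s)$ of a finite set $\mathcal X\subset A$ consists of the nonempty $\sigma\subset\mathcal X$ that have a *centre*, that is, a point $z\in A$ with $\rho(x,z)\le s$ for all $x\in\sigma$. This condition is universally measurable, and we work with completed measures.

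Let $X_1,X_2,\dots$ be i.i.d. with law $\mu$ on $A$. Let $N_n$ be Poisson with mean $n$, independent of the $X_i$. Put $t_n=n^{-1/m}$, let $r_n/t_n\to r$, and set
$$b_{n,\ell}=\beta\big(\mathcal C(\{X_1,\dots,X_\ell\},r_n)\big),\qquad b_n=b_{n,n},\qquad b_n'=b_{n,N_n}.$$
Thus $b_n$ belongs to the binomial process and $b_n'$ to the Poisson process.

The limit is expressed through the constant
$$\hat\beta(\lambda)=\lim_{s\to\infty}s^{-m}\beta\big(\mathcal C(\Pi_\lambda\cap[-s/2,s/2]^m,r)\big)\quad\text{a.s.},$$
where $\Pi_\lambda$ is a Poisson process of intensity $\lambda$ in Euclidean $\mathbb R^m$ [YSA, Theorem 3.5]. We use this result only to give the limit its usual name.

**Theorem 1** ([GTT, Theorems 1.1 and 2.1]).

**(M)** *Let $A=\mathbb R^d$ with the Euclidean metric. Let $M\subset\mathbb R^d$ be a compact $m$-dimensional $C^1$ submanifold, possibly with boundary. Suppose $\mu$ has a density $\kappa\in L^{4k+5}(M)$ with respect to the volume measure of $M$. Then $b_n/n$ and $b_n'/n$ converge almost surely to*
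$$\int_M\hat\beta(\kappa(x))\,dx.$$

**(E)** *Let $m=d$, let $\partial A$ be Lebesgue null, and let $\mu$ have a Lebesgue density $f\in L^{4k+5}$. Assume:*

- (P1) *There are positive definite matrices $G_x$, measurable in $x\in A$, such that $\rho(y,z)/|G_x(y-z)|\to1$ as distinct $y,z\in A$ tend to $x$.*
- (P2) *There is $c>0$ with $\rho(y,z)\ge c\min(1,|y-z|)$ for all $y,z\in A$.*

*Then $b_n/n$ and $b_n'/n$ converge almost surely to*
$$\int_A\hat\beta\Big(\frac{f(x)}{\det G_x}\Big)\det G_x\,dx.$$

In [GTT] the density is assumed to lie in every $L^p$, $1\le p<\infty$, although that proof also needs only $p=4k+5$. Condition (P2) is worded there as a two-sided comparison of $\rho(y,z)$ and $|y-z|$ for nearby points. We keep only the lower bound, in the form in which [GTT] uses it. The appendix explains this point.

### Previous work

Yogeshwaran, Subag and Adler [YSA] treated stationary processes. Together with Trinh [T], their work gives the Euclidean law for Riemann integrable densities that are bounded above and below on a compact convex support. On manifolds, Bobrowski and Mukherjee [BM] proved linear growth of the mean.

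The only proof of the full Theorem 1 that I know is that of [GTT]. Related results cover different ground:

- functionals with bounded add-one cost [MP];
- scale-invariant functionals of full-dimensional samples [BS];
- component counts for uniform samples on Riemannian manifolds [ALL];
- Betti numbers in characteristic zero under local weak convergence [E, K].

The proof in [GTT] has five parts.

1. It proves a strong law, with exact constants, for simplex counts. This uses Palm formulas, the Hardy–Littlewood maximal inequality and a fourth-moment expansion.
2. It treats bounded densities on compact sets, using a fixed grid and Poisson couplings.
3. It removes these two restrictions by truncation and exhaustion.
4. It partitions the manifold, transports the pieces to charts, and repeats the analysis of simplex counts in order to glue them.
5. It passes from Poisson to binomial samples by a second fourth-moment expansion.

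### What is new

The contribution is the proof, which rests on two changes.

*The grid is ambient and randomly shifted.* A simplex is then cut with probability $O(1/L)$, where $L$ is the rescaled mesh, whatever the density, the metric or the support. No limit theorem for simplex counts is needed, and the manifold is never partitioned. One moment bound for vertex degrees controls every error, including the fluctuations of both processes, so nothing is truncated.

*The local limit is never evaluated.* We show only that it depends on the tangent data alone. We then identify it by applying the same inequality to a flat cube.

The individual tools are known. Inequality (1) below, cutting into cubes, and the use of martingales for Betti numbers appear in [YSA, T]. Shifted grids come from approximation algorithms [HM, A], and averaging over windows is used for component counts in [ALL]. Viewing the sample from a typical point is the method of Penrose and Yukich [PY1, PY2]. The compactness argument for centres in Step 3 also occurs in [GTT, ALL]. Everything we need beyond textbook facts is proved below.

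## 2. What the two settings have in common

Write $B(x,t)$ for a closed Euclidean ball and $\mathrm{vol}_T$ for Lebesgue measure on a subspace $T$. We use only three properties of $(A,\rho,\mu)$.

- **(H1)** $\rho(y,z)\ge c\min(1,|y-z|)$ for some $c>0$.
- **(H2)** $d\mu=h\,dv$, where $v(B(x,t))\le Ct^m$ for all $x$ and $t$, and $h\in L^{4k+5}(v)$.
- **(H3)** $\mu$-almost every $x$ is interior to $A$ and has a *tangent* $\tau(x)=(T,\lambda,G)$. This means that $T$ is an $m$-dimensional linear subspace, $\lambda>0$, $G$ is an invertible matrix, and as $t\downarrow0$,
$$t^{-m}\mu(x+t\,\cdot)\to\lambda\,\mathrm{vol}_T\quad\text{vaguely},$$
$$t^{-1}\rho(x+ty,x+tz)\to|G(y-z)|\quad\text{locally uniformly in }y,z\in\mathbb R^d.$$

For a tangent $\tau=(T,\lambda,G)$, let $\theta>0$ be such that $G$ carries $\lambda\,\mathrm{vol}_T$ to $\theta\,\mathrm{vol}_{GT}$. Put $g(\tau)=\hat\beta(\theta)/\theta$.

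**Theorem 2.** *Under (H1)–(H3), both $b_n/n$ and $b_n'/n$ converge to $\int g(\tau(x))\,\mu(dx)$, almost surely and in $L^4$.*

**Proof of Theorem 1 from Theorem 2.** In case (E), let $v$ be Lebesgue measure. By (P1), every Lebesgue point $x$ of $f$ in the interior of $A$ with $f(x)>0$ has tangent $(\mathbb R^d,f(x),G_x)$. Here $\theta=f(x)/\det G_x$. Since $\hat\beta(0)=0$, this gives the stated limit.

In case (M), (H1) is trivial. Let $v$ be the volume measure of $M$. A $C^1$ chart is bi-Lipschitz on a small ball or half-ball, and finitely many such charts cover $M$. This gives (H2).

In such a chart $\varphi$, the measure $\mu$ has density $\tilde\kappa=(\kappa\circ\varphi)\operatorname{Jac}\varphi$. For $\mu$-almost every $x$ we can write $x=\varphi(u)$, where $u$ is an interior Lebesgue point of $\tilde\kappa$ and $\tilde\kappa(u)>0$. For $\psi\in C_c(\mathbb R^d)$ and small $t$,
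$$t^{-m}\!\int\psi\Big(\frac{z-x}t\Big)\mu(dz)=\int\psi\Big(\frac{\varphi(u+ty)-\varphi(u)}t\Big)\tilde\kappa(u+ty)\,dy.$$
Only $y$ in a fixed ball contribute, because $\varphi$ is bi-Lipschitz. So the right side tends to
$$\tilde\kappa(u)\int\psi(D\varphi(u)y)\,dy=\kappa(x)\int\psi\,d\mathrm{vol}_{T_xM}.$$
Thus $\tau(x)=(T_xM,\kappa(x),I)$ and $\theta=\kappa(x)$, which gives the stated limit. ∎

## 3. Proof of Theorem 2

Constants $C$ may depend on the model, but not on $n$, $\ell$ or the mesh $L$ introduced below. By (H2), the $X_i$ are almost surely distinct. By (H1), there is a constant $a$ such that, for all large $n$, every simplex at radius $r_n$ has Euclidean diameter at most $at_n$. We consider only such $n$.

### Step 0. Two estimates

Call a simplex *relevant* if its dimension is $k$ or $k+1$. Adding one $j$-simplex to a complex either raises the $j$th Betti number by one or lowers the $(j-1)$st by one, and changes no other. Hence, for finite complexes $K'\subset K$,
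$$|\beta(K)-\beta(K')|\le\#\{\text{relevant simplices of }K\setminus K'\}.\tag{1}$$

For $i\le\ell$, let $D$ be the number of points among $X_1,\dots,X_\ell$ that lie in $B(X_i,at_n)$, and put $W_{i,\ell}=D^{k+1}$. The number of relevant simplices containing $X_i$ is at most $\binom{D-1}{k}+\binom{D-1}{k+1}=\binom D{k+1}\le W_{i,\ell}$. We claim that
$$\|W_{i,\ell}\|_4\le C(1+\ell/n)^{k+1}.\tag{2}$$

Let $q=4k+4$ and $p(x)=\mu(B(x,at_n))$. Balls of radius $at_n$ have $v$-measure at most $C/n$. Hölder's inequality and the bound $h(x)h(y)^q\le h(x)^{q+1}+h(y)^{q+1}$ give
$$\int p^q\,d\mu\le\Big(\frac Cn\Big)^{q-1}\iint_{|x-y|\le at_n}h(x)h(y)^q\,v(dx)\,v(dy)\le2\Big(\frac Cn\Big)^{q}\int h^{q+1}\,dv.$$
Given $X_i=x$, the variable $D-1$ is binomial, with $j$th factorial moment at most $(\ell p(x))^j$. So $\mathbb E[D^q\mid X_i=x]\le C(1+\ell^qp(x)^q)$. Integrating over $x$ proves (2).

### Step 1. It suffices to treat the mean

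Let $S_i=\mathbb E[b_n\mid X_1,\dots,X_i]-\mathbb Eb_n$ and $\Delta_i=S_i-S_{i-1}$. The Betti number of the sample with $X_i$ deleted does not depend on $X_i$, so subtracting it from $b_n$ leaves $\Delta_i$ unchanged. By (1) and (2), $\|\Delta_i\|_4\le2\|W_{i,n}\|_4\le\gamma$ for a constant $\gamma$.

Take expectations in the elementary inequality
$$(s+\delta)^4\le s^4+4s^3\delta+8s^2\delta^2+3\delta^4$$
with $s=S_{i-1}$ and $\delta=\Delta_i$. The term $s^3\delta$ has mean zero, so Cauchy–Schwarz gives $\|S_i\|_4^2\le\|S_{i-1}\|_4^2+4\gamma^2$. Therefore
$$\mathbb E|b_n-\mathbb Eb_n|^4\le Cn^2.$$
(This is a case of Burkholder's inequality.)

Adding or removing points one at a time, (1) and (2) also give $\|b_{n,\ell}-b_n\|_4\le C|\ell-n|(2+\ell/n)^{k+1}$. Conditioning on $N_n$, we get
$$\mathbb E|b_n'-b_n|^4\le C\,\mathbb E\big[(N_n-n)^4(2+N_n/n)^{q}\big]\le Cn^2.$$
The last bound follows from Cauchy–Schwarz, since $\mathbb E(N_n-n)^8=O(n^4)$ and each moment of $N_n/n$ is bounded.

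By Markov's inequality and Borel–Cantelli, $(b_n-\mathbb Eb_n)/n$ and $(b_n'-\mathbb Eb_n)/n$ tend to $0$ almost surely, as well as in $L^4$. It remains to find the limit of $\mathbb Eb_n/n$.

### Step 2. Cut along a random grid

Fix an integer $L\ge1$. Let $U$ be uniform on $Q=[0,1)^d$ and independent of the sample. Partition $\mathbb R^d$ into the cells $Lt_n(z+U+Q)$, $z\in\mathbb Z^d$. Let $\mathcal Y_i$ be the set of points among $X_1,\dots,X_n$ that lie in the cell of $X_i$, and put
$$\xi_i=\frac{\beta(\mathcal C(\mathcal Y_i,r_n))}{|\mathcal Y_i|}.$$

Delete every simplex whose vertices are not all in one cell. What remains is the disjoint union of the complexes of the cells, so its Betti number is $\sum_i\xi_i$. Given the sample, each simplex is deleted with probability at most $da/L$. By (1),
$$\mathbb E\Big|b_n-\sum_i\xi_i\Big|\le\frac{da}L\sum_i\mathbb EW_{i,n}.$$

Also, $\beta$ is at most the number of $k$-simplices, so $\xi_i$ is at most the average of $W_{j,n}$ over $X_j\in\mathcal Y_i$. Jensen's inequality in each cell gives $\sum_i\xi_i^2\le\sum_iW_{i,n}^2$. The $\xi_i$ are identically distributed, so (2) yields
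$$\Big|\frac{\mathbb Eb_n}n-\mathbb E\xi_1\Big|\le\frac CL,\qquad\mathbb E\xi_1^2\le C.\tag{3}$$

### Step 3. Look at one cell

The cell of $X_1$ is $X_1+t_n\Omega$ with $\Omega=L(Q-V)$. Here $V$, the fractional part of $X_1/(Lt_n)-U$, is uniform on $Q$ and independent of the sample. Condition on a value of $V$ in $(0,1)^d$, and on $X_1=x$, where $x$ is as in (H3) with tangent $(T,\lambda,G)$.

*The points converge.* The measures $\nu_n=n\mu(x+t_n\,\cdot)$ tend vaguely to $\nu=\lambda\,\mathrm{vol}_T$. The origin is interior to the cube $\Omega$, so $\nu(\Omega)>0$. For the same reason no face hyperplane of $\Omega$ contains $T$, so $\nu(\partial\Omega)=0$.

The set $(\mathcal Y_1-x)/t_n$ consists of $y_0^n=0$ and a $\mathrm{Bin}(n-1,\nu_n(\Omega)/n)$ number of independent points $y_1^n,y_2^n,\dots$ with law $\nu_n|_\Omega/\nu_n(\Omega)$. This tuple converges in law to $(y_0,\dots,y_J)$, where $y_0=0$, $J$ is Poisson with mean $\nu(\Omega)$, and the other points are independent and uniform on $T\cap\Omega$. By Skorokhod's representation theorem, we may assume that almost surely the index set is eventually $\{0,\dots,J\}$ and $y_i^n\to y_i$ for each $i$.

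*The complexes converge.* For nonempty $\sigma\subset\{0,\dots,J\}$, let
$$R_\sigma=\min_{z\in\mathbb R^d}\max_{i\in\sigma}|G(y_i-z)|,\qquad\sigma_n=\{x+t_ny_i^n:i\in\sigma\}.$$

- If $R_\sigma<r$ and $z$ attains the minimum, then by (H3) the point $x+t_nz$ is a centre of $\sigma_n$ for all large $n$.
- If $\sigma_n$ has a centre $x+t_nz_n$ for infinitely many $n$, then the $z_n$ are bounded by (H1). By (H3), any limit point of them shows that $R_\sigma\le r$.
- The event $R_\sigma=r$ has probability zero. Indeed, $R_\sigma$ is homogeneous of degree one in $(y_1,\dots,y_J)\in T^J$. So $\{R_\sigma=r\}$ meets each ray from the origin at most once and is Lebesgue null.

Thus the complex is eventually $\{\sigma:R_\sigma\le r\}$, and $\xi_1$ converges.

Now average over $V$. The law of $\xi_1$ given $X_1=x$ converges to a law that **depends only on $L$ and $\tau(x)$**. Call its mean $g_L(\tau(x))$. This is measurable in $x$, because the limit law is a pointwise limit of measurable kernels.

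Averaging over $x$, we see that $\xi_1$ converges in law to the $\mu$-mixture of these laws. By the second bound in (3), the means converge too. By Fatou's lemma, the mixture has second moment at most $C$. So (3) and Jensen's inequality give
$$\limsup_{n\to\infty}\Big|\frac{\mathbb Eb_n}n-\int g_L(\tau(x))\,\mu(dx)\Big|\le\frac CL,\qquad\int g_L(\tau(x))^2\,\mu(dx)\le C.\tag{4}$$

### Step 4. Apply (4) to a flat cube

Fix a tangent $\tau=(T,\lambda,G)$, with its number $\theta$. Choose $F\subset T$ such that $GF$ is an $m$-dimensional cube of volume $1/\theta$. Consider the model
$$A=\mathbb R^d,\qquad\rho(y,z)=|G(y-z)|,\qquad\mu=\lambda\,\mathrm{vol}_T|_F,\qquad r_n=rt_n.$$
It satisfies (H1)–(H3), with the same tangent $\tau$ at almost every point. For this model, (4) reads
$$\limsup_{n\to\infty}|\mathbb Eb_n/n-g_L(\tau)|\le C_\tau/L\quad\text{for every }L.$$
Hence $\lim_n\mathbb Eb_n/n$ and $\lim_Lg_L(\tau)$ both exist and are equal. By Step 1, their common value is also the almost sure limit of $b_n'/n$.

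The map $G/t_n$ sends the Poisson sample of this model to a Poisson process of intensity $\theta$ on a cube of volume $n/\theta$ in $GT\cong\mathbb R^m$. It sends $\rho$-balls of radius $r_n$ to Euclidean balls of radius $r$. By orthogonal projection, balls centred in $GT$ have a common point in $\mathbb R^d$ exactly when they have one in $GT$. By the definition of $\hat\beta$, the common limit is therefore $\hat\beta(\theta)/\theta$. We have shown that
$$g_L(\tau)\to g(\tau)\quad\text{as }L\to\infty,\text{ for every }\tau.$$

Return to the given model. The functions $g_L(\tau(x))$ converge almost everywhere to $g(\tau(x))$, and by (4) they are bounded in $L^2(\mu)$. So their integrals converge. Letting $L\to\infty$ in (4) gives
$$\frac{\mathbb Eb_n}n\to\int g(\tau(x))\,\mu(dx).$$
Together with Step 1, this proves Theorem 2. ∎

## Appendix. The wording of (P2)

This appendix is not part of the proof, and it does not concern case (M).

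In [GTT], (P2) is worded as $c|y-z|\le\rho(y,z)\le C|y-z|$ whenever $|y-z|\le\delta$. It is applied, for example in the proof of Lemma 3.6 there, to conclude that every $\rho$-ball of small radius $s$ lies in the concentric Euclidean ball of radius $s/c$. Up to the value of $c$, this conclusion is our (P2).

For compact $A$, the conclusion follows from the wording, by continuity of $\rho$. For noncompact $A$, the wording alone allows distant points to be $\rho$-close, and under that reading the theorem is false.

To see this, take $d=m=1$, $k=2$ and $r_n=1/n$. For $i\ge1$, let block $i$ consist of $8^i$ closed intervals of length $s_i=16^{-i}$, half of them red and half blue. Place all intervals at mutual distances greater than $1$. Let $A$ be their union and $f=\mathbf 1_A$. Define $\rho(y,z)$ to be

- $|y-z|$ within an interval;
- $s_i$ between intervals of block $i$ of different colours;
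- $2s_i$ between distinct intervals of block $i$ of the same colour;
- $1$ between different blocks.

This is a continuous metric, equal to $|y-z|$ whenever $|y-z|\le1$.

Let $n=16^i$, and suppose the sample meets $u\ge1$ red and $w\ge1$ blue intervals of block $i$. A ball of radius $r_n$ centred in this block consists of one interval together with all the block's intervals of the other colour. So the block contributes a component that is a union of two cones, whose intersection is homotopy equivalent to the complete bipartite graph $K_{u,w}$. By Mayer–Vietoris, this component has second Betti number $(u-1)(w-1)$.

In the Poisson sample, the intervals of the block are occupied independently with probability $1-1/e$. Hence $u,w\ge n^{3/4}/4$ with probability tending to one, and $b_n'/n\to\infty$ in probability along $n=16^i$. So (P2) has to be read as it is used in [GTT], which is how Theorem 1 states it.
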